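\documentclass[12pt]{article}
\usepackage{theorem,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
{\theorembodyfont{\rm}
\newtheorem{defn}[thm]{Definition}
}
\newenvironment{pf}{\par{\em Proof.}}{\hfill$\square$\par\medskip}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\oo{\mathfrak{o}}
\def\eps{\varepsilon}
\def\SL{\mathrm{SL}}
\def\NS{\mathrm{NS}}

\title{Approximation by rational points on\\ Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $V$ be a smooth projective variety over a number field $L$. Once
$V(L)$ is known to be Zariski dense, the next question is whether it is
dense in the local spaces $V(L_v)$. For a K3 surface with a rational
point, a conjecture of Skorobogatov and the finiteness theorem of
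\cite{SZ} predict that $V(L)$ is dense in $\prod_{v\notin S}V(L_v)$ for
some finite set of places $S$. For an Enriques surface $X$ the question
has to be asked on the K3 cover $Y$. Indeed, by the Chevalley--Weil
theorem there are infinitely many $v$ for which $X(L)$ lies in the image
of $Y(L_v)$, a proper closed subset of $X(L_v)$.

Bogomolov and Tschinkel proved that rational points become Zariski dense
over a finite extension on Enriques surfaces \cite{BT1} and on elliptic
K3 surfaces \cite{BT2}. Lai and Nakahara \cite{LN} studied uniform bounds
for the degree of the extension. Gvirtz-Chen and Mezzedimi
\cite{GM1,GM2} strengthened Zariski density to the Hilbert property for
the K3 covers of Enriques surfaces. The first K3 surfaces with $v$-adic
density at almost all places, that is, at all but finitely many, were
found recently in \cite{KNS}. They are Kummer surfaces of squares of
elliptic curves, of Picard number at least $19$.

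\

We prove such a statement for a Zariski open set in the ten-dimensional
moduli space of Enriques surfaces. Let $X$ belong to this set. Over every
sufficiently large number field $L$,
\begin{center}
{\em $Y(L)$ is dense in $Y(L_v)$ for almost all $v$.}
\end{center}
Moreover, there is a finite set $S$ such that $Y(L)$ is dense in
$\prod_{v\in T}Y(L_v)$ whenever $T$ is disjoint from $S$ and contains at
most one place of degree $>1$ over $\Q$ (Theorem \ref{thm:general}). This
is stronger than the Hilbert property, which already follows from
approximation at the places of degree one (cf.\ \cite[Ch.~3]{Se}). We
also show that {\em every} Enriques surface is dominated by a K3 surface
whose $L$-points, for almost all $v$, reach every point modulo $v$ and
are dense in all but a bounded number of residue discs (Theorem
\ref{thm:all}). We do not obtain the whole prediction: we cannot
approximate at two places of higher degree at once, and Theorem
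\ref{thm:general} leaves out a proper closed subset of the moduli space.

\

The proof uses two elliptic fibrations. As in the work of Bourgain,
Gamburd and Sarnak on Markoff triples \cite{BGS}, an invariant set modulo
$v$ is forced to grow as one passes from one fibration to the other. The
estimate behind this adapts Stepanov's method, in the form of Lewko's
interpolation argument for incidences \cite{Le}, to products of elliptic
curves. It breaks down when the set has about $p$ fibers, where $p$ is
the residue characteristic. This is much too early if $v$ has degree
$>1$. We show that the breakdown forces a relation between an isogeny and
Frobenius, and we rule out that relation by dividing points in the fibers
and counting curves with complex multiplication. Different places are
then separated by means of component groups of Tate curves.

\section{Elliptic fibrations - Finite fields}

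Let $Y$ be a K3 surface in characteristic zero with two elliptic
fibrations $\pi_1,\pi_2:Y\to\P^1$, which need not have sections. Let
$J_i$ be their Jacobian fibrations and $M_i$ the Mordell--Weil groups.
Translation by $P\in M_i$ is an automorphism $\tau_P$ of $Y$ preserving
the $2$-form. Let $\Gamma$ be the group generated by all these
translations.

\begin{defn}\label{defn:adm}
We call $Y$ {\em admissible} if the two fibrations have different fiber
classes, irreducible fibers, nonconstant $j$-invariants and Mordell--Weil
rank at least $7$. It is {\em strongly admissible} if, in addition,
$\Gamma$ has no finite orbit and some $P\in M_1$ is nonzero on some nodal
fiber.
\end{defn}

In Sections 2 and 3, $Y$ is admissible. The singular fibers are then
nodal or cuspidal. Each fibration has a nodal fiber, $j$ has only simple
poles, and a nonzero section $P$ has height $4+2(P\cdot 0)$. Let $d$ be
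the intersection number of the two fiber classes. A fiber of one
fibration is a multisection of degree $d$ of the other. As in \cite{BT1},
it defines a class map $\kappa_i:Y\dashrightarrow J_i$, with
$\kappa_i(y+a)=\kappa_i(y)+da$. Put
$$
\varphi_{i,n}(y)=y+n\kappa_i(y),\qquad n\in\Z .
$$
Away from the singular points of the fibers this map is regular, and it
is \'etale there if $1+nd$ is invertible.

If $Y$ is defined over $\overline\Q$, we fix a number field $L_0$ over
which these data are defined, as well as finitely many auxiliary points
chosen below independently of any place. Let $L\supset L_0$ be any number
field and $v$ a finite place with residue field $\F_q$, $q=p^f$. We
always discard finitely many $v$. Thus $p$ is large, $v$ is unramified,
and the reduction has the same types of fibers and the same intersection
numbers. Asymptotic notation refers to $p\to\infty$ with $Y$ and $L$
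fixed, so that $f$ is bounded, and $\eps>0$ is arbitrarily small. The
field $\Bbbk$ is either $\C$ or $\overline\F_p$.

We write $Y_t$ for a fiber of $\pi_1$, $J_t$ for the smooth part of the
corresponding fiber of $J_1$, and $H_t\subset J_t$ for the image of
$M_1$. Everything in this section also holds with $\pi_1$ and $\pi_2$
interchanged.

\subsection{Fibers}

The first lemma is a counting argument of Gupta and Murty \cite{GuM}.

\begin{lm}\label{lm:small}
The number of $t\in\P^1(\Bbbk)$ with $|H_t|\le N$ is $O(N^{9/7})$.
\end{lm}

\begin{pf}
Fix seven independent sections and put $m=\lceil N^{1/7}\rceil$. If
$|H_t|\le N$, some nonzero combination of them with coefficients in
$[-m,m]$ vanishes at $t$. There are $O(m^7)$ such combinations, and each
has $O(m^2)$ zeros.
\end{pf}

Let $\mathcal R$ be the ramification divisor of $(\pi_1,\pi_2)$. It
contains no fiber of either fibration and has degree $2d$ on each fiber.
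Call two smooth fibers $Y_t,Y_{t'}$ {\em transverse} if the restrictions
of $\pi_2$ to them have no common branch point. For a given $t$ this
excludes at most $4d^2$ values of $t'$. For transverse fibers,
$$
C_{t,t'}=\{(x,x')\in Y_t\times Y_{t'}:\ \pi_2(x)=\pi_2(x')\}
$$
is a smooth ample curve of genus $d^2+1$. Call a subset of $Y_t(\F_q)$
{\em regular} if it is a translate of a subgroup of $J_t(\F_q)$, or of
the set of generators of a cyclic subgroup.

\begin{lm}\label{lm:cs}
Let $S_t\subset Y_t$ be finite sets of at least $N$ points in $r$
distinct smooth fibers. If $|\bigcup\pi_2(S_t)|\le A$, then
$$
\frac1A\le\frac{4d^3}{rN}+
\max_{t,t'\ \mathrm{transverse}}
\frac{|C_{t,t'}\cap(S_t\times S_{t'})|}{|S_t|\,|S_{t'}|}.
$$
If the $S_t$ are regular, the maximum is at most
$(1+o(1))/q+O(q^{1/2+\eps}/N^2)$.
\end{lm}

\begin{pf}
Push the uniform probability measures on the $S_t$ forward by $\pi_2$.
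The square of the $\ell^2$-norm of their average is at least $1/A$. Their
scalar products are the displayed quotients, and are always at most
$d/N$. This gives the inequality.

The indicator function of a regular set is a combination of characters
whose coefficients have absolute sum $O(q^\eps)$, by M\"obius inversion.
The preimage of the ample curve $C_{t,t'}$ under the Lang isogeny is
connected. Hence, by Weil's bound, a nontrivial character sums to
$O(\sqrt q)$ over $C_{t,t'}(\F_q)$. The trivial character gives the main
term.
\end{pf}

For a smooth fiber over $t\in\P^1(\F_q)$, let $g_t$ be the largest
divisor of $|J_t(\F_q)|$ prime to $dp(q-1)$. By the Weil pairing, the
subgroup of order $g_t$ is cyclic.

\begin{lm}\label{lm:orders}
{\rm(a)} Given $\delta<0$, there are $O(|\delta|^{1/2+\eps})$ values
$t\in\P^1(\overline\F_p)$ for which $J_t$ has an endomorphism of
discriminant $\delta$.

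{\rm(b)} Each value of $|J_t(\F_q)|$ is taken $O(q^{1/2+\eps})$ times.
The order is divisible by $p$ for $o(q)$ values of $t$.

{\rm(c)} On the set where $g_t\le N$, the order $|J_t(\F_q)|$ takes
$O(q^\eps(1+N/\sqrt q))$ values.
\end{lm}

\begin{pf}
Part (a) follows from Deuring's lifting theorem and the upper bound for
class numbers. For (b), apply (a) to Frobenius. If Frobenius is a scalar,
use instead that there are $O(p)$ supersingular fibers and that
$p\le\sqrt q$. The Hasse interval contains at most $1+4\sqrt q/p$
multiples of $p$, which gives the second assertion. For (c), write the
order as $mg_t$. By Rankin's trick there are $O(q^\eps)$ integers
$m\le2q$ composed of primes dividing $dp(q-1)$. We have $m\gg q/N$, and
each $m$ has at most $1+4\sqrt q/m$ multiples in the Hasse interval.
\end{pf}

The next lemma is a version, uniform in $p$, of a result of Hall and
Voloch \cite{HV}.

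\begin{lm}\label{lm:prim}
There are $\gg q$ smooth fibers over $\F_q$ with $H_t=J_t(\F_q)$.
\end{lm}

\begin{pf}
Let $\ell\ne p$ be a prime. The geometric monodromy on $\ell$-torsion
contains a transvection, coming from a nodal fiber. It is irreducible:
otherwise $j$ would factor through $X_0(\ell)$ and have a multiple pole.
So it is $\SL_2(\F_\ell)$. Taking powers of the same transvection and
their conjugates, we see that the monodromy modulo a squarefree $m$ prime
to $p$ is $\SL_2(\Z/m)$. Among matrices of determinant $q$ over
$\F_\ell$, the proportion with eigenvalue $1$ is at most $1/(\ell-1)$,
and is $2/3$ for $\ell=2$. By Chebotarev's theorem, for fixed $\ell_0$
there are $\gg q/\log\ell_0$ values of $t$ for which $|J_t(\F_q)|$ has no
prime factor $\le\ell_0$.

By Lemmas \ref{lm:small} and \ref{lm:orders}, outside $o(q)$ values of
$t$ the index of $H_t$ in $J_t(\F_q)$ is prime to $p$ and at most
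$q^{0.24}$. Fix $P\ne0$ in $M_1$. For $\ell>\ell_0$ it is not divisible
by $\ell$ over $\overline\F_p(t)$, as nonzero heights are at least $4$.
So the monodromy on the affine plane $\ell^{-1}P$ has no fixed point. It
is therefore all of $\F_\ell^2\rtimes\SL_2(\F_\ell)$: if it contained no
translation, it would fix the center of the element above $-1$. Hence the
nonconstant affine functions $\ell^{-1}P\to\F_\ell$ form a geometrically
connected tame cover of the base, of genus $O(\ell^3)$.

Suppose that $\ell$ divides the index of $H_t$. Then a nonzero linear
form on
$J_t(\F_q)/\ell\simeq J_t[\ell]/(\mathrm{Frob}-1)$ kills $P(t)$, and so
at least $\ell(\ell-1)$ of these affine functions are fixed by Frobenius.
By Weil's bound this happens for $O(q/\ell^2+\ell\sqrt q)$ values of $t$.
The sum over $\ell_0<\ell\le q^{0.24}$ is $O(q/\ell_0+q^{0.98})$. It
remains to take $\ell_0$ large.
\end{pf}

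For a finite $\Gamma$-invariant set $\Omega$, put
$A(\Omega)=\max_i|\pi_i(\Omega)|$. An invariant subset of $Y(\F_q)$ is
{\em large} if $A(\Omega)\ge q^{0.99}$.

\begin{prop}\label{prop:large}
Any three large sets have a common point.
\end{prop}

\begin{pf}
Suppose that $|\pi_1(\Omega)|\ge q^{0.99}$. By Lemma \ref{lm:small}, most
$t\in\pi_1(\Omega)$ have $|H_t|\ge q^{0.76}$. Lemma \ref{lm:cs}, applied
to $H_t$-orbits in $\Omega$, gives $|\pi_2(\Omega)|=(1-o(1))q$. By
symmetry, $|\pi_1(\Omega)|=(1-o(1))q$ too. So three large sets meet a
common fiber as in Lemma \ref{lm:prim}, and each contains all of its
$\F_q$-points.
\end{pf}

\subsection{Curves and finite subgroups}

In this subsection the constants depend only on $d$.

\begin{prop}\label{prop:step}
There is a constant $c_0>0$ with the following property. Let $E_1,E_2$ be
elliptic curves over $\Bbbk$ with maps of degree $d$ to $\P^1$, whose
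fiber product $C$ is smooth. Let $H_i\subset E_i(\Bbbk)$ be subgroups
with $N\le|H_i|\le2N$, and let $\psi_i:E_i\to B_i=E_i/H_i$ be the
quotient maps. Suppose that
$$
|C\cap(H_1\times H_2)|\ge N/\beta,\qquad 1\le\beta\le c_0N^{1/3}.
$$
Then $\Bbbk$ has positive characteristic, and for $i=1$ or $i=2$
\begin{equation}\label{eq:rel}
n\psi_i=u+wF,\qquad 1\le n\ll\beta,\qquad \deg u\ll n\beta^2 .
\end{equation}
Here $F:E_i\to E_i^{(q_0)}$ is a relative Frobenius of degree $q_0>1$
with $N/\beta\ll q_0\ll\beta N$, and $u,w$ are homomorphisms to $B_i$.
\end{prop}

\begin{pf}
Put $B=B_1\times B_2$, $\psi=\psi_1\times\psi_2$,
$\Theta=B_1\times0+0\times B_2$ and $g=d^2+1$. On $B\times C$, let $\Phi$
be the class of a fiber over $C$, and let $\Delta=\{(\psi(c),c)\}$. Every
effective divisor on $B\times C$ is nef, as one sees by translating
curves by $B$. We have $2dN\le\Theta\cdot\Delta\le4dN$.

{\em Interpolation.} Put $b=\lceil200d\beta\rceil$,
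$m=\lfloor b^2/8\rfloor$ and $e=2gm$. Let
$\mathcal L=\mathcal O(b\Theta)\boxtimes\mathcal M$ with
$\deg\mathcal M=e$, so that $h^0(\mathcal L)>b^2e/2$. Consider
$$
\mu:C\times C\to B\times C,\qquad \mu(c,c')=(\psi(c-c'),c).
$$
Requiring the pullback of a section to vanish to order $m$ along the
diagonal imposes at most
$\sum_{j<m}h^0(\mathcal M\otimes\omega_C^j)\le2me\le b^2e/4$ conditions.
Let $Q\ne0$ be a section satisfying them. If $\psi(c')=0$, then
$\mu(\cdot,c')$ parametrizes $\Delta$, so $Q|_\Delta$ vanishes to order
at least $m$ at $c'$. For small $c_0$ we have
$mN/\beta>4bdN+e\ge\mathcal L\cdot\Delta$. Hence $\Delta$ lies in a prime
component $D$ of the divisor of $Q$.

{\em Differentiation.} Let $D^\flat$ be the preimage of $D$ under the
automorphism $(x,c)\mapsto(x+\psi(c),c)$. It contains $0\times C$. The
class of $\psi_*C$ is $d|H_1|(B_1\times0)+d|H_2|(0\times B_2)$. If
$D^\flat$ were a product $D_0\times C$, we would get
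$e\ge D\cdot(0\times C)=D_0\cdot\psi_*C\ge N$, which is false. Therefore
$D^\flat\to B$ is generically finite, of degree
$D\cdot\Delta\ll\beta N$. Let $q_0$ be its inseparable degree, and put
$C'=C^{(q_0)}$.

The generic point of $D^\flat$ is a closed point of $C_{\Bbbk(B)}$. The
residue field of its image in $C'_{\Bbbk(B)}$ is the maximal separable
subextension, of index $q_0$. So $D^\flat$ is the pullback of a prime
divisor $D'\subset B\times C'$ which is separable over $B$.
Differentiating an equation of $D'$ along $C'$ gives a nonzero section of
$\mathcal O(D')\otimes\omega_{C'}$ on $D'$, vanishing on $0\times C'$.
Pulling this section back to $D$, we obtain
\begin{align*}
N\le\Theta\cdot\Delta
&\le\Theta\cdot D\cdot(D+(2g-2)q_0\Phi)\\
&\le\Theta\cdot\mathcal L\cdot(\mathcal L+(2g-2)q_0\Phi)
=4be+4(g-1)bq_0 .
\end{align*}
Since $be\ll c_0^3N$, this gives $q_0\gg N/\beta$ and $q_0>1$ for small
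$c_0$.

{\em The relation.} The divisor $D$ has positive degree $b_i\le b$ on one
of the factors $B_i$, say on $B_1$. Let $U(c)$ and $W(c)$ be the classes
of $\mathcal O(D)$ and $\mathcal O(D^\flat)$ on $B_1\times0\times c$.
Identify $\mathrm{Pic}^{b_1}(B_1)$ with $B_1$. By the theorem of the
square,
$$
W(c)=U(c)-b_1\psi_1(c_1)+\theta(c_2),\qquad c=(c_1,c_2),
$$
for a homomorphism $\theta:E_2\to B_1$. Sum this identity over the $d$
points of $C$ above $c_1\in E_1$. The sum of the last term is constant,
because the fibers of $E_2\to\P^1$ are linearly equivalent. The sum of
$W$ factors through $F$, because $W$ factors through $C'$. We obtain
$n\psi_1=u+wF$, where $n=db_1$ and $u$ is the linear part of the sum of
$U$.

Finally, restrict the class of $D$ to $B_1\times0\times C$ and push it
forward to $B_1\times E_1$. The result is nef, has degree $n$ on $B_1$
and degree $e'\le e$ on $E_1$, and induces $u$. Its self-intersection is
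$2(ne'-\deg u)\ge0$. So $\deg u\le ne$.
\end{pf}

\subsection{Invariant sets}

\begin{prop}\label{prop:inv}
There is a constant $A_0$, depending only on $d$ and on the heights of
seven independent sections of each $J_i$, with the following property. If
$\Omega\subset Y(\Bbbk)$ is a finite invariant set with $A(\Omega)>A_0$,
then $\Bbbk=\overline\F_p$ and $A(\Omega)\gg p$.
\end{prop}

For finiteness results on periodic points in characteristic zero,
obtained by other methods, see \cite{CD}.

\begin{pf}
We may assume that $A=A(\Omega)=|\pi_1(\Omega)|$. On smooth fibers
meeting $\Omega$ we have $|H_t|\le dA$. So there are $N\le dA$ and a set
$\mathcal T\subset\pi_1(\Omega)$ of $\gg A/\log A$ smooth values with
$N\le|H_t|\le2N$. Put $\beta=2dA/N$. Lemma \ref{lm:small} gives
\begin{equation}\label{eq:sizes}
N\gg A^{7/9-\eps},\qquad\beta\ll A^{2/9+\eps}.
\end{equation}
Thus $\beta\le c_0N^{1/3}$ if $A$ is large. Choose the origin of each
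$Y_t$, $t\in\mathcal T$, in $\Omega$. Then $Y_t=J_t$ and
$H_t\subset\Omega$. Lemma \ref{lm:cs} shows:
\begin{itemize}
\item[$(*)$] among any $4d^2\beta$ or more elements of $\mathcal T$ there
is a transverse pair with $|C_{t,t'}\cap(H_t\times H_{t'})|\ge N/\beta$.
\end{itemize}
By Proposition \ref{prop:step}, the isogeny $\psi:J_t\to J_t/H_t$
satisfies a relation (\ref{eq:rel}) for all but $O(\beta)$ elements of
$\mathcal T$. In particular, $p\le q_0\ll\beta N\ll A$.
\end{pf}

\begin{cor}\label{cor:bounded}
There is a finite set $\mathcal F\subset Y(\overline\Q)$ whose reduction,
for almost all $v$, contains every invariant set with $A(\Omega)\le A_0$.
If $\Gamma$ has no finite orbit, then for almost all $v$ every such set
is empty, and $\Gamma$ is transitive on $Y(\F_p)$ when $f=1$.
\end{cor}

\begin{pf}
Such a set has at most $m_0=dA_0^2$ points. Fix nonzero $P_i\in M_i$. Let
$T_i$ consist of the singular values of $\pi_i$ and the zeros of
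$m_0!\,P_i$, and take $\mathcal F=\pi_1^{-1}(T_1)\cap\pi_2^{-1}(T_2)$.
For almost all $v$, reduction is injective on the union of $\mathcal F$
and its images under a finite set of generators of $\Gamma$. So $\Omega$
lifts to a finite invariant set. If there is none and $f=1$, every orbit
in $Y(\F_p)$ is large by Proposition \ref{prop:inv}, and Proposition
\ref{prop:large} applies.
\end{pf}

We take $\mathcal F\subset Y(L_0)$. For $f>1$ there may be invariant sets
of intermediate size, coming from subfields. To exclude intermediate
sizes we use the maps $\varphi_{i,n}$. Say that $\Omega\subset Y(\F_q)$
is {\em closed under division} if $\varphi_{i,n}(y)\in\Omega$ implies
$y\in\Omega$, whenever $y\in Y(\F_q)$ lies on a smooth fiber of $\pi_i$
and $p\nmid1+nd$.

\begin{thm}\label{thm:div}
For almost all $v$, an invariant set $\Omega\subset Y(\F_q)$ which is
closed under division either is large or satisfies $A(\Omega)\le A_0$.
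\end{thm}

\begin{pf}
Suppose that $A=A(\Omega)>A_0$, and keep the notation of the proof of
Proposition \ref{prop:inv}. In particular, $A\gg p$.

Let $y\in\Omega$ lie on a smooth fiber $Y_t$. Write
$J_t(\F_q)=G'\times G''$ with $|G'|=g_t$. As $d$ is invertible on $G'$,
we can write $y=y_0+a$ with $a\in G'$ and $\kappa_1(y_0)\in G''$. For
each generator $a'$ of $G'$ there is an $n$ divisible by $p|G''|$ with
$(1+nd)a'=a$, and then $\varphi_{1,n}(y_0+a')=y$. So $\Omega\cap Y_t$
contains a regular set of $\gg g_t^{1-\eps}$ points. In particular,
$g_t\ll A^{1+\eps}$.

Put $\eta=1/(300[L:\Q])$, and suppose first that $A\ge q^{1/2+\eta}$. By
Lemma \ref{lm:orders}, at least half of the $t\in\pi_1(\Omega)$ have
$g_t\ge Aq^{-3\eps}$. Lemma \ref{lm:cs} gives
$$
1/A\le o(1/A)+(1+o(1))/q+O(q^{1/2+9\eps}/A^2).
$$
The last term is $o(1/A)$, so $\Omega$ is large.

Now suppose that $A<q^{1/2+\eta}$. We derive a contradiction. By Lemma
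\ref{lm:orders}(c), the order $|J_t(\F_q)|$ takes only
$O(q^{3\eta})=O(A^{1/100})$ values on $\mathcal T$. There are
$\gg A/\log A$ elements of $\mathcal T$ with a relation $n\psi=u+wF$ as
in (\ref{eq:rel}). We divide them into three classes. A hat denotes the
dual isogeny.

\medskip
(i) {\em $J_t$ is ordinary, and $u,\psi$ are linearly independent.} Then
$\hat u\psi$ is a nonscalar endomorphism of degree $O(\beta^3N)$. So the
discriminant of $\mathrm{End}(J_t)$ is $O(A^{13/9+\eps})$. It divides the
discriminant of the Frobenius endomorphism, so it has
$O(A^{1/100+\eps})$ possible values. By Lemma \ref{lm:orders}(a), this
class has $O(A^{13/18+1/100+\eps})$ elements.

\medskip
(ii) {\em $J_t$ is ordinary, and $u,\psi$ are dependent.} Write
$\psi=a\psi_0$ and $u=a'\psi_0$, with integers $a>0$ and $a'$. As
$\deg u<N$, we have $|a'|<a$. The isogeny $\psi_0$ is separable and
$(na-a')\psi_0=wF$, so $q_0$ divides $na-a'\ne0$. Hence
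$a\gg N/\beta^2$, and $H_t$ is killed by
$a\deg\psi_0=|H_t|/a\ll\beta^2$. Fix $P\ne0$ in $M_1$. The order of
$P(t)$ is $O(\beta^2)$. It divides $|J_t(\F_q)|$, so it has
$O(A^{1/100+\eps})$ possible values. Since $mP$ has $O(m^2)$ zeros, this
class has $O(A^{8/9+1/100+\eps})$ elements.

\medskip
(iii) {\em $J_t$ is supersingular.} By (i) and (ii), this class has
$\gg A/\log A$ elements. There are $O(p)$ supersingular fibers, so
$$
A\ll p\log p,\qquad q_0=p,\qquad\beta\ll p^{2/9+\eps}.
$$
Put $\langle x,y\rangle=\mathrm{tr}(\hat xy)$. An inseparable
endomorphism of a supersingular curve has trace divisible by $p$. Thus
$p$ divides $\langle u,wF\rangle$ and $\langle\psi,wF\rangle$. Also
$\deg(wF)\ll n^2N$, so that
$$
|\langle u,wF\rangle|\ll(\beta^5N)^{1/2}\ll p^{17/18+\eps}.
$$
Hence $\langle u,wF\rangle=0$, and
$k=\langle\psi,wF\rangle/p=2\deg w/n$ is an integer. Note that $w\ne0$
since $\deg u<N$, and $u\ne0$ since $n<p$. So $1\le k\ll\log p$. Define
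$\xi=2\hat w\psi-kF:J_t\to J_t^{(p)}$. Then $n\xi=2\hat wu$, and
therefore
$$
0<\deg\xi=2k\deg u/n\ll k\beta^2,\qquad(\xi+kF)(H_t)=0 .
$$
In particular $\deg\xi<p$, and $\xi$ is separable.

Take a pair $t_1,t_2$ in this class as in $(*)$. Put $C=C_{t_1,t_2}$,
$\xi=\xi_1\times\xi_2$ and $k=k_1\times k_2$. The equation
$\xi(c)=-k(c')$ has at least $N/\beta$ solutions
$(c,c')\in C\times C^{(p)}$, namely the points $(c,Fc)$ with
$c\in H_{t_1}\times H_{t_2}$. On the other hand, by (\ref{eq:sizes}),
$$
\xi_*C\cdot(-k)_*C^{(p)}=d^2(k_2^2\deg\xi_1+k_1^2\deg\xi_2)
\ll\beta^2\log^3p=o(N/\beta).
$$
So the curves $\xi(C)$ and $-k(C^{(p)})$ coincide. The degree of
$C\to\xi(C)$ is the order of the stabilizer of $C$ in $\ker\xi$. This
group acts freely on a curve of genus $d^2+1$, so its order divides
$d^2$. Comparing the classes of $\xi_*C$ and $(-k)_*C^{(p)}$, we find
$\deg\xi_i\le d^2k_i^2$.

Thus $\deg\xi\ll\log^2p$ for all but $O(\beta)$ elements of the class.
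For these, the trace of $\hat\xi F$ is divisible by $p$ and is $o(p)$, so
it vanishes. The discriminant of $\hat\xi F$ is then $-4p\deg\xi$. By
Lemma \ref{lm:orders}(a) the class has $O(p^{1/2+\eps})$ elements, which
contradicts $A\gg p$.
\end{pf}

\section{Elliptic fibrations - Approximation}

Let $\oo$ be the ring of integers of $L_v$, and let $G$ be the closure of
$\Gamma$ in $\prod_n\mathrm{Sym}(Y(\oo/p^n))$. This compact group acts on
$Y(L_v)$. We identify the residue disc $D_y$ of $y\in Y(\F_q)$ with
$\oo^2$, by dividing local coordinates by $p$. Elements of $\Gamma$ map
one disc to another by series
\begin{equation}\label{eq:series}
g(x)=g_0+\sum_{j\ge1}p^{j-1}g_j(x),
\end{equation}
where $g_j$ is homogeneous of degree $j$ with coefficients in $\oo$. Such
series form a compact set. So elements of $G$ have the same form, and
convergence in $G$ implies convergence of derivatives. Call $y$
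{\em full} if its stabilizer in $\Gamma$ acts on the tangent space as the
whole of $\SL_2(\F_q)$.

We fix a nodal fiber $\Lambda$ of $\pi_1$, and a point $y_1\in Y(L_0)$ as
follows. Take independent sections $P_i,Q_i\in M_i$. There are infinitely
many $t$ for which $P_i(t)$ is torsion. At almost all of them, $Q_i(t)$
has infinite order \cite{MZ}, and the multiples of $P_i$ vanishing at $t$
meet the zero section transversally \cite{UU}. Choose such smooth values
$t_1,t_2$ whose fibers meet transversally at a point $y_1$, and replace
$P_i$ by a multiple vanishing at $t_i$. The orbit of $y_1$ is infinite.
The translations $\tau_{P_1},\tau_{P_2}$ fix $y_1$, and act on its
tangent space by transvections with different axes.

\subsection{One place}

\begin{lm}\label{lm:full}
The set of full points is large.
\end{lm}

\begin{pf}
If $f=1$, the reduction of $y_1$ is full, and its orbit is large by
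Proposition \ref{prop:inv}.

Let $f>1$. We use a theorem of Ulmer and Voloch \cite[\S2]{UV}. Consider
a semistable elliptic surface over a curve of genus $g$, with $\delta$
singular fibers, component groups of order prime to $p$, and $j$ not a
$p$-th power. If a section $P$ is not divisible by $p$, then there are at
most $p(2g-2+\delta)$ points over which some $nP$ with $p\nmid n$ is
tangent to the zero section. This applies to $J_i$ after a fixed base
change. Combine it with Lemma \ref{lm:orders}(b). As $p=o(q)$, on all but
$o(q)$ fibers over $\F_q$ some section vanishes transversally. Its
translation acts by a transvection at every point of that fiber.

Now take $P\ne0$ in $M_1$ and consider the four fibrations $\pi_1$,
$\pi_2$, $\pi_2\tau_P$, $\pi_2\tau_{2P}$. They are distinct, because
$\mathcal R$ is not periodic under $\tau_P$. The cross-ratio of their
tangent directions is nonconstant. Indeed, on a smooth fiber of $\pi_1$
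where $P$ has infinite order there is a point $x\in\mathcal R$ with
$\tau_Px,\tau_{2P}x\notin\mathcal R$. At $x$ the first two directions
agree and differ from the others, so the cross-ratio degenerates.

Hence at all but $o(q^2)$ points of $Y(\F_q)$ we have four transvections
whose axes have a cross-ratio generating $\F_q$. By Dickson's theorem
they generate a conjugate of $\SL_2(\F_{q'})$ for a subfield $\F_{q'}$.
This subfield contains the cross-ratio, so $q'=q$.
\end{pf}

\begin{lm}\label{lm:disc}
Let $G'$ be a compact group of maps $\oo^2\to\oo^2$ of the form
{\rm(\ref{eq:series})}, whose linear parts modulo $p$ form
$\SL_2(\F_q)$. Then either $G'$ is transitive, or it preserves one class
modulo $p$ and is transitive on its complement.
\end{lm}

\begin{pf}
Modulo $p$ the group acts by affine maps. It contains all translations or
none. In the second case it fixes the center of the element above $-1$.
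After a change of origin it contains the linear group $\SL_2(\F_q)$ in
both cases. It suffices to prove transitivity on a nonzero class.

Let $\nu$ be a matrix over $\oo$ with $\nu^2=0$. Choose $g\in G'$ with
$g(x)=x+\nu x+ph(x)$, where $h$ has degree at most $2$ modulo $p$. Then
$$
g^p(x)\equiv x+p\nu x+p\sum_{j=0}^{p-1}(1+(p-1-j)\nu)\,h(x+j\nu x)
\pmod{p^2}.
$$
The summand has degree at most $3$ in $j$, so the sum vanishes modulo
$p$. By induction, $g^{p^k}(x)\equiv x+p^k\nu x\pmod{p^{k+1}}$. For
$x\not\equiv0$ the vectors $\nu x$ generate $\F_q^2$ additively. We
conclude by successive approximation.
\end{pf}

Let $Z_v$ be the closure of the union of the sets $\rho(\P^1(L_v))$, over
all nonconstant morphisms $\rho:\P^1\to Y$ defined over $L$. It lies in
the closure of $Y(L)$. It is preserved by $G$, and by the maps
$\varphi_{i,n}$ away from the singular points of the fibers.

\begin{thm}\label{thm:one}
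Let $Y$ be admissible. For almost all $v$, the map $Y(L)\to Y(\F_q)$ is
surjective, and $Z_v$ contains every residue disc disjoint from
$\mathcal F$. If $\Gamma$ has no finite orbit, then $Z_v=Y(L_v)$ for
almost all $v$.
\end{thm}

\begin{pf}
Let $\Omega$ be the set of $y$ with $D_y\not\subset Z_v$. It is
invariant. It is closed under division, since an \'etale map sends a
residue disc onto a residue disc. By Theorem \ref{thm:div} and Corollary
\ref{cor:bounded}, it suffices to show that $\Omega$ is not large.

The $\Gamma$-translates of the smooth $\F_q$-points of $\Lambda$ form a
large set, because $\pi_2$ has degree $d$ on $\Lambda$. If $\Omega$ is
large, then by Proposition \ref{prop:large} and Lemma \ref{lm:full} it
contains a full smooth point $y$ of $\Lambda$. The set
$\Lambda(L_v)\cap D_y\subset Z_v$ meets $q$ classes of $\oo^2$ modulo
$p$. By Lemma \ref{lm:disc}, $Z_v$ contains all of $D_y$ except possibly
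one class.

Let $m=q\pm1$ be the number of smooth $\F_q$-points of $\Lambda$. On
$D_y$ the map $m\kappa_1$ takes values in the formal groups of the
fibers. The function $z=p^{-1}\log(m\kappa_1)$ identifies each fiber of
$\pi_1$ in $D_y$ with $\oo$, and $\varphi_{1,mn}$ multiplies $z$ by
$1+mnd$. These multipliers are dense in $\Z_p$. Every element of $\oo$ is
a $\Z_p$-multiple of a unit $z'$, and one of $\pm z'$ avoids the missing
class. So $D_y\subset Z_v$, a contradiction.
\end{pf}

\subsection{Several places}

Now let $Y$ be strongly admissible, let $\Lambda$ be the nodal fiber of
Definition \ref{defn:adm}, and let $L_v=\Q_p$. We assume that the two
branches at the node $y_0$, and a smooth point of $\Lambda$ with
$\kappa_1=0$, are defined over $L_0$. That point extends to a formal
section with $\kappa_1=0$. It identifies $Y$ near $\Lambda$ with the Tate
curve over $\Z_p[[t]]$, and $\varphi_{1,n}$ with multiplication by
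$1+nd$.

For $a\in\Q_p^*$ and $t\in p\Z_p$, write $(a,t)$ for the point given by
Tate's parametrization. Thus $Y_t(\Q_p)=\Q_p^*/t^\Z$ for $t\ne0$, and the
points $(a,0)$ are the smooth points of $\Lambda$. If $v(a)=\pm j$ with
$j>0$, then $(a,0)$ is at distance $p^{-j}$ from $y_0$. Put
$\Lambda^0=\{(a,0):v(a)=0\}$. An {\em arc} is a nonempty one-dimensional
analytic submanifold of $Y(\Q_p)$.

\begin{lm}\label{lm:orbits}
Every $G$-orbit in $Y(\Q_p)$ is open, and contains points $(a,0)$ and
$(a',0)$ with $v(a)=-v(a')\ne0$. Given a point $x$ and two tangent
directions at $x$, we can write $x=g(a,0)$ with $g\in G$ and $v(a)\ne0$,
so that $g\Lambda$ is transversal to both directions.
\end{lm}

\begin{pf}
By Corollary \ref{cor:bounded} and Lemma \ref{lm:full}, every orbit meets
every residue disc, and all points of $Y(\F_p)$ are full. Apply Lemma
\ref{lm:disc} to the disc centered at $y_0$. Some $\tau_P$ fixes $y_0$
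with eigenvalues $\lambda^{\pm1}$, where $\lambda=P(0)\not\equiv1$. So an
invariant class, if there is one, contains $y_0$. Rescale that class and
repeat. The process stops, because the orbit of $y_0$ is infinite. Hence
the orbits meet this disc in finitely many spheres around $y_0$ and one
ball. This proves the first assertion.

For the second, it suffices to find two transvections with different axes
in the stabilizer of $x$, since every direction then has an infinite
orbit. On the residue disc of $t_i$, the section $P_i$ and a multiple of
$Q_i$ lie in the formal group. Let $\lambda_P,\lambda_Q$ be their
logarithms. The function $\lambda_P$ has a simple zero at $t_i$, and
$\lambda_Q(t_i)\ne0$. So their Wronskian has finitely many zeros in the
disc. At any other point $t$, the combination
$\lambda_Q(t)\lambda_P-\lambda_P(t)\lambda_Q$ has a simple zero. By
compactness, some element of $G$ acts over the disc as translation by the
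exponential of this combination. It gives a transvection at each point of
the fiber over $t$. This proves the claim for all $x$ in the disc of
$y_1$ outside finitely many fibers of $\pi_1$ and $\pi_2$. Every orbit,
being open, contains such a point.
\end{pf}

Let $T$ be a finite set of finite places containing $v$, and let $Z$ be
the closure of $Y(L)$ in $\prod_{w\in T}Y(L_w)$. For
$z\in\prod_{w\ne v}Y(L_w)$, put
$$
Z(z)=\{y\in Y(\Q_p):(y,z)\in Z\}.
$$

\begin{lm}\label{lm:move}
Let $g\in G$. Suppose that $Z(z)$ contains an arc meeting $g\Lambda$
transversally at $g(a_0,0)$, where $v(a_0)\ne0$. Then $Z(z)$ contains
$g(a,0)$ whenever $v(a)\ne v(a_0)$.
\end{lm}

\begin{pf}
Let $\Gamma'\subset\Gamma$ have finite index. It has no finite orbit. It
has no invariant curve either, since each component would lie in a fiber
of both fibrations. So its orbits on $Y$ are Zariski dense. It permutes
transitively the components of the Zariski closure of an orbit on a power
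of $Y$, so each component dominates each factor. It follows that $g$ is a
limit of elements $\gamma\in\Gamma$ for which all $\gamma^{-1}z_w$ lie on
smooth fibers of $\pi_1$. The hypothesis persists for $\gamma$ close to
$g$, with the same $v(a_0)$, and $Z$ is closed and $\Gamma$-invariant. So
we may assume that $g=1$ and that all $z_w$ lie on smooth fibers.

Write the arc as $(a(t),t)$, with $a(0)=a_0$. Fix a nonzero $s\in p\Z_p$,
and put $t=s^\ell$ for a large prime $\ell$. The $\ell$-primary part of
the profinite group $\Q_p^*/t^\Z$ is generated by $s$ and has order
$\ell$. The component of $a(t)$ in it is nontrivial, because
$\ell\nmid v(a_0)$. For $w\ne v$, the group of $L_w$-points of the
Jacobian of the fiber through $z_w$ has trivial $\ell$-primary part. Let
$n$ tend to $0$ in $\Z_{\ell'}$ for all primes $\ell'\ne\ell$, within a
suitable class modulo $\ell$. Then
$$
\varphi_{1,n}(z_w)\to z_w,\qquad
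\varphi_{1,n}(a(t),t)\to(a(t)s^{\pm1},t),
$$
with either sign. Letting $\ell\to\infty$, we get
$(a_0s^{\pm1},0)\in Z(z)$.
\end{pf}

\begin{prop}\label{prop:slice}
For almost all $v$ of degree one, and for all $T$ and $z$, if $Z(z)$
contains an arc then $Z(z)=Y(\Q_p)$.
\end{prop}

\begin{pf}
The closed set $\mathcal H=\{g\in G:g\Lambda^0\subset Z(z)\}$ is nonempty
by Lemmas \ref{lm:orbits} and \ref{lm:move}. Let $\Sigma$ be the set of
$\sigma\in G$ with $\mathcal H\sigma\subset\mathcal H$. It is a closed
submonoid of a compact group, hence a subgroup.

Suppose that $\gamma\in\Gamma$ and $x\in\Lambda^0\cap\gamma\Lambda^0$.
Write $x=\sigma(a,0)$ with $v(a)\ne0$ and with $\sigma\Lambda$
transversal to both $\Lambda$ and $\gamma\Lambda$ at $x$. Lemma
\ref{lm:move} shows that $\sigma$ and $\gamma^{-1}\sigma$ lie in
$\Sigma$. So $\gamma\in\Sigma$.

This applies to $M_1$, which preserves $\Lambda^0$. By Siegel's theorem
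over function fields, all but finitely many $P\in M_2$ have a zero other
than $\pi_2(y_0)$, and then $\tau_P$ fixes a smooth point of $\Lambda$.
Choose finitely many such sections generating $M_2$, and take these fixed
points to be defined over $L_0$. For almost all $v$ they lie in
$\Lambda^0$. Hence $\Sigma=G$.

Thus $Z(z)$ contains the open $G$-invariant set $G\Lambda^0$. This set
contains points $(a,0)$ and $(a',0)$ with distinct nonzero valuations. By
Lemma \ref{lm:move}, $Z(z)$ contains $g(a'',0)$ for all $g\in G$ and all
$a''$. By Lemma \ref{lm:orbits}, these points exhaust $Y(\Q_p)$.
\end{pf}

\begin{thm}\label{thm:several}
Let $Y$ be strongly admissible and $L\supset L_0$. There is a finite set
of places $S$ such that $Y(L)$ is dense in $\prod_{v\in T}Y(L_v)$ for
every finite set $T$ disjoint from $S$ which contains at most one place
of degree $>1$.
\end{thm}

\begin{pf}
Write $T=T_1\sqcup\{v_0\}$, where the places in $T_1$ have degree one.
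Let $\rho:\P^1\to Y$ be a nonconstant morphism over $L$. By weak
approximation on $\P^1$, the set $Z$ contains
$\prod_{v\in T}\rho(\P^1(L_v))$. Applying Proposition \ref{prop:slice} at
each place of $T_1$ in turn, we get
$$
Z\supset\prod_{v\in T_1}Y(L_v)\times\rho(\P^1(L_{v_0})).
$$
Now vary $\rho$ and apply Theorem \ref{thm:one}.
\end{pf}

\section{Enriques surfaces}

We recall Horikawa's model (cf.\ \cite[Ch.~VIII]{BPV}). Let $h(x_1,x_2)$
have bidegree $(4,4)$ and be invariant under
$(x_1,x_2)\mapsto(-x_1,-x_2)$. For general $h$, the double cover $Y_h$ of
$\P^1\times\P^1$ given by $z^2=h$ is a smooth K3 surface. Changing the
signs of $x_1,x_2,z$ is an involution without fixed points, and the
quotients $X_h$ fill a dense subset of the ten-dimensional moduli space
of Enriques surfaces. The projections $\pi_i=x_i$ are elliptic fibrations
with $d=2$. Each is induced by an elliptic pencil on $X_h$ with two
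double fibers. The Jacobian of this pencil is a rational elliptic surface
$R_i$, and $J_i$ is its pullback under $x_i\mapsto x_i^2$.

\begin{thm}\label{thm:general}
There is a dense Zariski open subset $\mathcal U$ of the moduli space of
Enriques surfaces with the following property. Let $X$ be an Enriques
surface over a number field $K\subset\C$ with $X_\C\in\mathcal U$, and
let $Y$ be a K3 cover of $X$. There is a finite extension $L_0/K$ such
that, for every finite extension $L/L_0$ and a suitable finite set $S$ of
places of $L$, the set $Y(L)$ is dense in
$$
\prod_{v\in T}Y(L_v)
$$
whenever $T$ is disjoint from $S$ and contains at most one place of
degree $>1$. In particular, $Y(L)$ is dense in $Y(L_v)$ for all
$v\notin S$.
\end{thm}

\begin{pf}
By Theorem \ref{thm:several}, it suffices to show that $Y_h$ is strongly
admissible for all $h$ in a dense open set.

The Tate--Shafarevich group of a rational elliptic surface over $\C$ is
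trivial. So $X_h$ is determined, up to finitely many choices, by $R_i$
and the positions of the two double fibers. Such data form an irreducible
family with $8+2$ moduli, and are therefore general when $h$ is general.
Thus, on a dense open set, $R_i$ has twelve nodal fibers and the double
fibers lie over smooth ones. The Mordell--Weil lattice of $R_i$ is then
$E_8$, and its roots are disjoint from the zero section. Hence $Y_h$ is
admissible, and it remains to exclude finite orbits.

By Proposition \ref{prop:inv}, a finite orbit has at most $m_0$ points,
where $m_0$ does not depend on $h$. A point which is singular on both of
its fibers would satisfy
$z=\partial h/\partial x_1=\partial h/\partial x_2=0$, and so would be
singular on $Y_h$. Therefore a finite orbit gives a fiber of $R_1$ or
$R_2$ on which the Mordell--Weil group has image of order at most $m_0$.
This is a constructible condition on $R_i$. Present $R_i$ as the blow-up
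of $\P^2$ in nine points of the corresponding cubic. The condition forces
these points to be torsion with respect to a flex, which leaves at most
one modulus. So it fails on a dense open set.
\end{pf}

To treat an arbitrary Enriques surface we use the coverings by torsors of
\cite{BT2}.

\begin{prop}\label{prop:cover}
Every K3 surface $Y_0$ over $\overline\Q$ of Picard number at least $9$
is rationally dominated by an admissible K3 surface.
\end{prop}

\begin{pf}
We use the standard facts on torsors in \cite{Ke} and
\cite[Ch.~11]{Hu}. Choose an elliptic fibration on $Y_0$, with Jacobian
$J$. It defines a class $\alpha\in\mathrm{Hom}(T(J),\Q/\Z)$ whose kernel
is the transcendental lattice $T(Y_0)$. For a large prime $\ell$, choose
$\alpha'$ of order $\ell\cdot\mathrm{ord}(\alpha)$ with
$\ell\alpha'=\alpha$. The corresponding K3 surface $Y$ dominates $Y_0$
and has the same Picard number. Its discriminant is $\ell^2$ times that
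of $Y_0$, and all its multisections have degree divisible by $\ell$.
Adjoining $1/\ell$ times the fiber class embeds $\NS(Y)$ with index
$\ell$ in an even lattice $\mathcal N$ with the discriminant of
$\NS(Y_0)$. There are finitely many such lattices, so we may take $\ell$
large with respect to $\mathcal N$. Write
$$
\NS(Y)=\{x\in\mathcal N:\ x\cdot\lambda\equiv0\bmod\ell\},\qquad
0\ne\lambda\in\mathcal N/\ell .
$$

Fix a primitive isotropic $e\in\mathcal N$, and a primitive vector $w$ in
$W=e^\perp/\Z e$ with $|w^2|\ge4$. For large $\ell$ there is a nonzero
$\mu\in W/\ell$ with $\mu^2=\lambda^2$ which is orthogonal to $w$, but to
no other nonzero $x\ne\pm w$ of $W$ with $|x^2|\le|w^2|$. Indeed, a
bounded number of hyperplanes cannot cover the points of this quadric. By
strong approximation for the spin group, the isometries of $\mathcal N$
act transitively on the nonzero vectors of given square in
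$\mathcal N/\ell$. So we may assume that $\lambda$ lifts $\mu$. Then
$e\in\NS(Y)$, and the lattice $e^\perp/\Z e$ formed in $\NS(Y)$ has
$\pm w$ as its only minimal vectors. In particular it has no roots.

Up to sign and the Weyl group, $e$ is therefore the class of a fibration
with irreducible fibers. Its Mordell--Weil lattice has rank at least $7$
and just two minimal vectors. If $j$ were constant, all singular fibers
would be cuspidal, so that $j=0$. Complex multiplication would then give
at least six minimal vectors. Hence $j$ is nonconstant. Repeating the
construction with a different value of $w^2$ gives a second fibration.
\end{pf}

\begin{thm}\label{thm:all}
Let $X$ be any Enriques surface over a number field $K$. There are a
finite extension $L_0/K$, a K3 surface $Y$ with a dominant rational map
$Y\dashrightarrow X$ over $L_0$, and constants $m,c>0$ with the following
property. For every finite extension $L/L_0$ and almost all places $v$ of
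$L$, the map $Y(L)\to Y(\F_q)$ is surjective, and $Y(L)$ is dense in all
but at most $m$ residue discs of $Y(L_v)$. In particular, $X(L)$ is dense
in at least $cq^2$ residue discs of $X(L_v)$.
\end{thm}

\begin{pf}
The K3 cover of $X$ has geometric Picard number at least $10$. Apply
Proposition \ref{prop:cover} and Theorem \ref{thm:one}. For the last
assertion, note that $Y\dashrightarrow X$ has fixed degree and is \'etale
outside a fixed proper closed subset.
\end{pf}

\end{document}
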